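\documentclass[pre,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath}
\newcommand{\mat}[1]{\hat{\mathbf{#1}}}

\begin{document}
\title{Entropy Production in Partially Masked RC Networks: The Optimal Use of Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze a driven RC network of any size in which only one voltage is recorded. Entropy productions built from this voltage generally obey the fluctuation theorem (FT)\cite{Crooks99,Seifert12} with a wrong slope $\sigma(\tau)$. Among all linear descriptions with $n$ memory variables, we prove that the smallest violation $\sup_\tau|\ln\sigma(\tau)|$ that can be guaranteed is exactly $\ln(1+\alpha)/[2(n+1)]$, where $\alpha$ is a coupling parameter read from the recorded correlation function. Neither the number of masked nodes nor their time scales enter. The bound is met by the entropy production of a virtual circuit with at most $n$ masked nodes, whereas the two descriptions of Chiang {\it et al.}\cite{Chiang16a} give $\ln(1+\alpha)$ in every network.
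\end{abstract}
\maketitle

\section{Theoretical setting: the complete network}
\label{sec_complete}

We consider $N$ nodes and a ground, joined by resistors and capacitors. Constant currents $\vec I$ are injected at the nodes, and all resistors share the temperature $T$. The node voltages obey
\begin{equation}
 \mat C\dot{\vec V}+\mat G\vec V=\vec I+\vec\xi\, ,\qquad
 \langle\vec\xi(t)\vec\xi^{\;T}(t')\rangle=2k_BT\,\mat G\,\delta(t-t')\, ,
 \label{state}
\end{equation}
where $\vec\xi$ collects the Gaussian thermal currents. The capacitance matrix $\mat C$ and the conductance matrix $\mat G$ are symmetric and positive definite, and otherwise arbitrary. We work in the steady state, whose mean is $\vec V_d=\mat G^{-1}\vec I$. Only $V_1$ is recorded, and we assume $V_{1d}\neq0$.

In the eigenbasis of $\mat C^{-1/2}\mat G\mat C^{-1/2}$, the components of $\mat C^{1/2}(\vec V-\vec V_d)$ are independent Ornstein-Uhlenbeck processes of variance $k_BT$. The time-correlation function of $V_1-V_{1d}$ and its power spectrum, written in the variable $x=\omega^2$, are therefore
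\begin{equation}
 K(t)=\frac{k_BT}{\tilde C_1}\sum_{k=1}^m w_k e^{-\gamma_k|t|}\, ,\qquad
 \Phi(x)=\sum_{k=1}^m\frac{\nu_k}{x+\gamma_k^2}\, ,\qquad
 \nu_k\equiv\frac{2k_BT\,w_k\gamma_k}{\tilde C_1}\, .
 \label{spectrum}
\end{equation}
Here $1/\tilde C_1\equiv(\mat C^{-1})_{11}$, the $m\le N$ rates $\gamma_k>0$ are distinct, and the weights $w_k>0$ add up to one. Since $\Phi$ decreases between its poles, it has $m-1$ simple negative zeros. Conversely, any positive $\nu_k$ and $\gamma_k$ are realized by a chain of $m$ parallel RC cells between node 1 and the ground.

Let an overbar denote the average with weights $w_k$. We define
\begin{equation}
 R\equiv\frac{\overline{\gamma^{-1}}}{\tilde C_1}=(\mat G^{-1})_{11}\, ,\qquad
 \tilde R\equiv\frac1{\overline\gamma\,\tilde C_1}\, ,\qquad
 1+\alpha\equiv\frac R{\tilde R}
 =\frac{\sum_k\nu_k\;\sum_k\nu_k/\gamma_k^2}{\left(\sum_k\nu_k/\gamma_k\right)^2}\, .
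 \label{alpha}
\end{equation}
Thus $1+\alpha$ is the correlation time $\int_0^\infty dt\,K(t)/K(0)$ multiplied by the initial decay rate $-\dot K(0^+)/K(0)$, and it can be measured from $V_1$ alone. By the Cauchy-Schwarz inequality $\alpha\ge0$, with equality only for $m=1$.

Chiang {\it et al.}\cite{Chiang16a,Chiang16b} studied two cells $(R_1,C_1)$ and $(R_2,C_2)$ linked by a capacitor $C_c$. For that circuit $R=R_1$, and $\Phi=2k_BT\,\mathrm{Re}[(\mat G+i\omega\mat C)^{-1}]_{11}$ gives
\begin{equation}
 \Phi(x)=2k_BTR_1\frac{1+(1+\alpha)M_{22}^2\,x}{(1+\lambda_1^2x)(1+\lambda_2^2x)}\, ,\qquad
 \alpha=\frac{R_1C_c^2}{R_2(C_2+C_c)^2}\, ,
 \label{two_node}
\end{equation}
where $\lambda_{1,2}$ are the eigenvalues of $\mat M\equiv\mat G^{-1}\mat C$. Equation~\ref{alpha} thus extends their parameter $\alpha$ to all networks.

When every voltage is known, the total entropy change is $dS_{\rm tot}=dt\,(\vec I\cdot\vec V-\vec V_d^{\,T}\mat C\dot{\vec V})/T$, as in Ref.~\cite{Chiang16a}. The statistics of $\vec V$ are invariant under $t\to-t$, so we may flip the sign of the second term without changing the distribution of $\Delta S_{{\rm tot},\tau}=\int_0^\tau dS_{\rm tot}$. By Eq.~\ref{state} the integrand then becomes $\vec V_d\cdot(\vec I+\vec\xi)/T$. Hence $\Delta S_{{\rm tot},\tau}$ is Gaussian, with mean $\tau\vec V_d\cdot\vec I/T$ and a variance equal to $2k_B$ times the mean, and FT holds for every $\tau$.\footnote{A Gaussian variable $X$ has $\ln[P(X)/P(-X)]=\sigma X/k_B$, with $\sigma=2k_B\langle X\rangle/\mathrm{Var}\,X$. We call $\sigma$ the slope. FT is the statement $\sigma=1$.}

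\section{Reduced descriptions: finite memory}
\label{sec_reduced}

We now mask every voltage except $V_1$. By a {\it description of order $n$} we mean an entropy change of the form
\begin{equation}
 d\tilde S=dt\,(h+h_0V_1+h_1\dot V_1+\vec h\cdot\vec u)\, ,\qquad
 \dot{\vec u}=\mat B\vec u+\vec\beta\,V_1\, ,
 \label{description}
\end{equation}
with a positive mean rate $\mu$. The vector $\vec u$ holds $n$ memory variables. The matrix $\mat B$ has no eigenvalue on the imaginary axis, and we take the stationary solution for $\vec u$, so growing modes are integrated backward along the record. All coefficients are real constants, which may be chosen with full knowledge of the network. Equivalently, $d\tilde S/dt=h+H(\partial_t)V_1$, where the rational function $H(s)=h_0+h_1s+\vec h\cdot(s-\mat B)^{-1}\vec\beta$ has at most $n$ poles and $n+1$ zeros.

The entropy change $\Delta\tilde S_\tau=\int_0^\tau d\tilde S$ is Gaussian with mean $\mu\tau$. Expressing its variance through the power spectrum, we obtain the slope
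\begin{equation}
 \frac1{\sigma(\tau)}=\int_0^\infty\!d\omega\,F(\omega)\,\varphi_\tau(\omega)\, ,\qquad
 F(\omega)\equiv\frac{|H(i\omega)|^2\,\Phi(\omega^2)}{2k_B\mu}\, ,\qquad
 \varphi_\tau(\omega)\equiv\frac{4\sin^2(\omega\tau/2)}{\pi\tau\omega^2}\, .
 \label{slope}
\end{equation}
The kernel $\varphi_\tau$ is a probability density on $\omega>0$, and $F$ is bounded. Hence $1/\sigma$ stays between the extremes of $F$, and it tends to $F(0)$ as $\tau\to\infty$ and to $F(\infty)$ as $\tau\to0$. A rescaling of $\tilde S$ can repair FT at any single $\tau$, so we measure the violation over all times:
\begin{equation}
 \mathcal D\equiv\sup_{\tau>0}|\ln\sigma(\tau)|\, .
\end{equation}

A natural family of descriptions comes from treating the record as the output of a virtual circuit with $n$ masked nodes. We write its spectrum, and define its entropy change, as
\begin{equation}
 \tilde\Phi(x)=\tilde\Phi(0)\frac{\prod_{j=1}^n(1+x/z_j^2)}{\prod_{j=0}^n(1+x/\tilde\gamma_j^2)}\, ,\qquad
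 d\tilde S=dt\,\frac{2k_BV_{1d}}{\tilde\Phi(0)}\,W(\partial_t)V_1\, ,\qquad
 W(s)\equiv\frac{\prod_{j=0}^n(1-s/\tilde\gamma_j)}{\prod_{j=1}^n(1-s/z_j)}\, ,
 \label{virtual}
\end{equation}
with $z_j,\tilde\gamma_j>0$. This is $k_B$ times the log-ratio of forward and backward path weights in the virtual circuit.\footnote{$W$ is the backward whitening filter\cite{Kailath00}. In the virtual circuit, $W(\partial_t)V_1-V_{1d}$ is a white noise of intensity $\tilde\Phi(0)$ that is independent of the later record. Reversing time and the currents replaces $V_{1d}$ by $-V_{1d}$, and the ratio of the two Gaussian weights gives Eq.~\ref{virtual}. The substitution $z_j\to-z_j$ in $W$ yields a causal version with the same statistics.} Substitution into Eq.~\ref{slope} gives
\begin{equation}
 \mu=2k_BV_{1d}^2/\tilde\Phi(0)\, ,\qquad F=\Phi/\tilde\Phi\, .
 \label{ratio}
\end{equation}

The naive description (A) and the trace-out description (B) of Ref.~\cite{Chiang16a} are the cases $n=0$ with the single cells $(R,\tilde C_1)$ and $(\tilde R,\tilde C_1)$. Their violation can be found for any network. Note that $\Phi$ is $2k_BT/\tilde C_1$ times the average of $(\gamma+x/\gamma)^{-1}$. This quantity is convex in $\gamma+x/\gamma$. It is also concave in the pair $(1/\gamma,\gamma/x)$, being half their harmonic mean. Jensen's inequality therefore gives
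\begin{equation}
 \frac{\Phi_0}{1+\alpha}\le\Phi\le\Phi_0\, ,\qquad
 \Phi_0(x)\equiv\frac{2k_BTR}{1+R\tilde R\tilde C_1^2x}\, .
 \label{jensen}
\end{equation}
For either cell $\Phi_0/\tilde\Phi$ lies between $1$ and $1+\alpha$, so $|\ln F|\le\ln(1+\alpha)$. The value $F=1+\alpha$ is reached at $\omega=\infty$ by (A) and at $\omega=0$ by (B). Hence
\begin{equation}
 \mathcal D^{\rm(A)}=\mathcal D^{\rm(B)}=\ln(1+\alpha)\, .
 \label{AB}
\end{equation}

At the other extreme, the choice $\tilde\Phi=\Phi$ restores FT exactly with $n=m-1$. For the circuit of Eq.~\ref{two_node} this requires one memory variable, with $1/z_1=M_{22}\sqrt{1+\alpha}$. No description of lower order is exact. Indeed, $\sigma\equiv1$ forces $F(0)=1$, so the even rational function $(F-1)/\omega^2$ is integrable. By Eq.~\ref{slope} its cosine transform is constant, and hence zero. Then $F\equiv1$, and $H(s)H(-s)\propto1/\Phi(-s^2)$ has $2(m-1)$ poles.

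Earlier work concerns these two extremes. Modified slopes of memoryless descriptions were found in Refs.~\cite{Mehl12,Chiang16a,Chiang16b,Uhl18,Kahlen18}. That exact marginal path weights restore FT is also known. Kahlen and Ehrich\cite{Kahlen18} worked this out for one hidden harmonic variable, and Sagawa\cite{Sagawa26} treated processes generated by a given memory model, including the Kalman filter. Dechant and Kanazawa\cite{Dechant26} showed that exact Markovian embeddings have a unique entropy production. These exact constructions need all the modes that affect the record.

Our result covers the range in between, where the memory is fixed and the network is arbitrarily large. For every $n\ge0$ and $\alpha>0$ we shall prove that
\begin{equation}
 \sup_{\text{networks with coupling }\alpha}\ \ \inf_{\text{descriptions of order }n}\ \mathcal D
 =\frac{\ln(1+\alpha)}{2(n+1)}\, .
 \label{main}
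\end{equation}
The upper bound is derived in Sec.~\ref{sec_C} and the lower bound in Sec.~\ref{sec_lower}.

\section{Reduced description (C): minimax approach}
\label{sec_C}

By Eq.~\ref{ratio}, we need a spectrum with $n+1$ modes that is close to $\Phi$ in relative error. Known bounds for such approximations depend on the spread of the rates\cite{Beckermann21} or on the width of a frequency band\cite{Xiang26}, and they degenerate when that range grows. We shall instead construct a virtual circuit with
\begin{equation}
 \Phi\le\tilde\Phi\le\rho\,\Phi\quad\text{for all }x\ge0\, ,\qquad \rho^{\,n+1}\le1+\alpha\, ,
 \label{key}
\end{equation}
and with $\tilde\Phi/\Phi=1$ at $x=0$ and $x=\infty$. If $m\le n+1$ we take $\tilde\Phi=\Phi$, so assume $m\ge n+2$. The idea is to identify $\rho$ as the smallest of $n+1$ eigenvalues whose product is at most $1+\alpha$.

We first map the frequency axis to a finite interval. Choose $0<c<\min_k\gamma_k^2$, and set $y=1/(x+c)$, $b=1/c$, $\eta_k=1/(\gamma_k^2-c)$ and $a_k=\nu_k\eta_k$. Then $0\le y\le b$ and $\eta_k+b=b\gamma_k^2\eta_k$, so that
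\begin{equation}
 \Phi=yf(y)\, ,\qquad f(y)\equiv\sum_{k=1}^m\frac{a_k}{y+\eta_k}\, ,\qquad
 1+\alpha=\frac{f(0)f(b)}{\Big[\sum_ka_k/\sqrt{\eta_k(\eta_k+b)}\Big]^2}\, .
 \label{f}
\end{equation}
We use divided differences $[y_0,\dots,y_l]$, with repeated nodes allowed. They annihilate polynomials of degree below $l$, and therefore
\begin{equation}
 [y_0,\dots,y_l]\,\frac{U(y)}{y+\eta}=\frac{(-1)^l\,U(-\eta)}{\prod_{j=0}^l(y_j+\eta)}
 \label{divdiff}
\end{equation}
for any polynomial $U$ of degree at most $l$.

This identity limits the number of zeros of an approximation error. Let $\deg P<l$, $\deg Q\le l<m$ and $Q\not\equiv0$. Then $Qf-P$ has at most $2l$ zeros in $y\ge0$, counted with multiplicity. Otherwise the divided difference of $Q(Qf-P)$ over $2l+1$ zeros would vanish, whereas Eq.~\ref{divdiff} gives $\sum_ka_kQ(-\eta_k)^2/\prod_j(y_j+\eta_k)>0$.

We now apply Chebyshev's alternation theorem\cite{Achieser56}, in the following form. Among the fractions $r=P/Q$ with $\deg P\le n$, $\deg Q\le n+1$ and $Q>0$ on $[0,b]$, one minimizes $E=\max_{[0,b]}|1-r/f|$. If it is nonzero and in lowest terms, then $1-r/f$ takes the values $\pm E$ alternately at no fewer than $2n+3-d$ points, where $d=\min(n-\deg P,\,n+1-\deg Q)$.

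Here $E>0$ by the zero count, and $E<1$ by comparison with the constant $\min f$. In particular $P>0$ on $[0,b]$. Alternation produces $2n+2-d$ zeros of $Qf-P$, while the count with $l=n+1-d$ allows only $2n+2-2d$. Thus $d=0$, and there are alternation points $y_0<\dots<y_{2n+2}$. After multiplying $P$ by a positive constant we have
\begin{equation}
 r(y_j)=f(y_j)\quad(j\text{ even})\, ,\qquad r(y_j)=\rho f(y_j)\quad(j\text{ odd})\, ,
 \label{alternation}
\end{equation}
for some $\rho>0$, and $r/f$ lies between $1$ and $\rho$ on all of $[0,b]$. Each of the $n+2$ even points that is interior is a double zero of $Qf-P$. Only $2n+2$ zeros are allowed, so $y_0=0$ and $y_{2n+2}=b$.

Next we check that $yr(y)$ is the spectrum of a circuit, by the standard orthogonality argument for rational interpolants (see Ref.~\cite{Beckermann21}). Let $\Omega(\eta)$ be the product of $\eta+y_j$ over the $2n+2$ zeros just found, with multiplicity. The divided difference of $U(Qf-P)$ over these zeros gives
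\begin{equation}
 \sum_k\frac{a_k}{\Omega(\eta_k)}\,U(-\eta_k)\,Q(-\eta_k)=0\qquad(\deg U\le n)\, .
\end{equation}
So $Q$ is the orthogonal polynomial of degree $n+1$ for a positive measure on the negative axis. Its roots $-\tilde\eta_j$ are then simple and negative, and $r=\sum_{j=0}^n\tilde a_j/(y+\tilde\eta_j)$. With $U_j=[Q/(y+\tilde\eta_j)]^2$, the same divided difference of $U_j(f-r)$ gives
\begin{equation}
 \frac{\tilde a_j\,U_j(-\tilde\eta_j)}{\Omega(\tilde\eta_j)}=\sum_k\frac{a_k\,U_j(-\eta_k)}{\Omega(\eta_k)}>0\, .
\end{equation}
Hence $\tilde\Phi\equiv yr(y)$ has the form of Eq.~\ref{spectrum}, with $\tilde\nu_j=\tilde a_j/\tilde\eta_j>0$ and $\tilde\gamma_j^2=c+1/\tilde\eta_j$. We call the entropy change of this virtual circuit description (C).

It remains to bound $\rho$. As in rational Remez algorithms\cite{Filip18}, we read Eq.~\ref{alternation} as a symmetric eigenvalue problem. Consider for the moment any points $0\le y_0<\dots<y_{2l}$ with $1\le l\le n+1$, and put $\Delta_j=\prod_{i\ne j}|y_j-y_i|$. On polynomials of degree below $l$, define the positive definite forms
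\begin{equation}
 \mathcal E(U_1,U_2)=\sum_{j\ \rm even}\frac{U_1(y_j)U_2(y_j)}{f(y_j)\Delta_j}\, ,\qquad
 \mathcal O(U_1,U_2)=\sum_{j\ \rm odd}\frac{U_1(y_j)U_2(y_j)}{f(y_j)\Delta_j}\, .
\end{equation}
The divided difference of a function $g$ over all the points is $\sum_j(-1)^jg(y_j)/\Delta_j$, so $\mathcal E-\mathcal O$ is that of $U_1U_2/f$. The function $f$ has $m-1$ simple zeros $-\zeta_k<0$, at which $f'<0$. Therefore $1/f$ is a linear polynomial minus $\sum_kd_k/(y+\zeta_k)$, with $d_k>0$, and Eq.~\ref{divdiff} yields
\begin{equation}
 \mathcal N\equiv\mathcal O-\mathcal E\, ,\qquad
 \mathcal N(U_1,U_2)=\sum_{k=1}^{m-1}\frac{d_k\,U_1(-\zeta_k)U_2(-\zeta_k)}{\prod_{j=0}^{2l}(y_j+\zeta_k)}\, .
 \label{N}
\end{equation}
This form is positive definite because $m-1\ge l$. All $l$ eigenvalues of $\mathcal OU=\rho_i\,\mathcal EU$ thus exceed one.

Their product, $\det\mathcal O/\det\mathcal E$, can be computed. Let $p_e$ and $p_o$ be the monic polynomials whose roots are the even and the odd points, and let $Z$ be the product of all distances between an even and an odd point. In the monomial basis, the Vandermonde and Cauchy-Binet formulas give
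\begin{equation}
 \det\mathcal O=\frac1{Z\prod_{\rm odd}f(y_j)}\, ,\qquad
 \det\mathcal E=\frac1{Z\prod_{\rm even}f(y_j)}\sum_{i\ \rm even}f(y_i)\left|\frac{p_o(y_i)}{p_e'(y_i)}\right|\, .
\end{equation}
The ratios $p_o(y_i)/p_e'(y_i)$ are positive because the points interlace. The last sum is then the divided difference of $p_of$ over the even points, and Eq.~\ref{divdiff} leads to
\begin{equation}
 \Pi(y_0,\dots,y_{2l})\equiv\prod_{i=1}^l\rho_i
 =\frac{\prod_{\rm even}f(y_j)}{\prod_{\rm odd}f(y_j)}
 \left[\sum_ka_k\frac{\prod_{\rm odd}(\eta_k+y_j)}{\prod_{\rm even}(\eta_k+y_j)}\right]^{-1}\ge1\, .
 \label{product}
\end{equation}
For a single point ($l=0$) this expression equals one, so the inequality holds there too.

Return now to the alternation points, for which $l=n+1$. If $\deg U\le n$, the divided difference of $QU$ over them vanishes. By Eq.~\ref{alternation} this reads $\mathcal O(P,U)=\rho\,\mathcal E(P,U)$. Hence $\rho$ is one of the $\rho_i$, and $\rho>1$.

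To see that it is the smallest, we use the sign argument of Gantmacher and Krein\cite{Gantmacher02}. Take the values at the odd points as coordinates. Then $\mathcal O$ is a positive diagonal matrix, and Lagrange interpolation turns Eq.~\ref{N} into
\begin{equation}
 \mathcal N_{ij}=\frac{Y_{ij}}{p_o'(y_i)\,p_o'(y_j)}\, ,\qquad
 Y_{ij}=\sum_{k=1}^{m-1}\frac{e_k}{(y_i+\zeta_k)(y_j+\zeta_k)}\, ,\qquad e_k>0\, .
\end{equation}
Cauchy determinants $\det[1/(y_i+\zeta_k)]$ are positive for increasing sequences. Since $m-1\ge n+1$, the Cauchy-Binet formula shows that every minor of $Y$ is positive. The entries of $Y^{-1}$ thus have strict checkerboard signs. The numbers $p_o'(y_j)$ also alternate in sign, so every entry of $\mathcal N^{-1}\mathcal O$ is positive. This matrix has the eigenvalues $\rho_i/(\rho_i-1)$, and its eigenvector $P$ has positive coordinates. By the Perron-Frobenius theorem, $\rho/(\rho-1)$ is its largest eigenvalue. Hence $\rho=\min_i\rho_i$.

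Finally we apply Eq.~\ref{product} twice, once to all the points and once to the interior points, for which even and odd are exchanged. With $g_k\equiv\prod_{i=0}^n(\eta_k+y_{2i+1})/\prod_{i=1}^n(\eta_k+y_{2i})$, the interior values of $f$ cancel and
\begin{equation}
 \rho^{\,n+1}\le\Pi(y_0,\dots,y_{2n+2})\,\Pi(y_1,\dots,y_{2n+1})
 =\frac{f(0)f(b)}{\displaystyle\sum_k\frac{a_kg_k}{\eta_k(\eta_k+b)}\,\sum_k\frac{a_k}{g_k}}\le1+\alpha\, .
\end{equation}
The last step is the Cauchy-Schwarz inequality together with Eq.~\ref{f}. This proves Eq.~\ref{key}.

From Eqs.~\ref{slope} and \ref{ratio}, description (C) satisfies
\begin{equation}
 1\le\sigma^{\rm(C)}(\tau)\le(1+\alpha)^{1/(n+1)}\quad\text{for all }\tau\, ,\qquad
 \sigma^{\rm(C)}(0^+)=\sigma^{\rm(C)}(\infty)=1\, .
 \label{C}
\end{equation}
Dividing $\tilde\Phi$ by $\sqrt\rho$ centers this range and gives $\mathcal D\le\frac12\ln\rho$. This is the upper bound in Eq.~\ref{main}.

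Without that rescaling, description (C) obeys FT at both short and long times, while (A) and (B) each fail in one of these limits. It also satisfies $\ln\langle e^{-\Delta\tilde S_\tau/k_B}\rangle=-(\mu\tau/k_B)(1-1/\sigma)\le0$. Its mean rate is $\mu=V_{1d}^2/(RT)$. By the Cauchy-Schwarz inequality for the form $\mat G^{-1}$, this never exceeds the true rate $\vec V_d\cdot\vec I/T$, and the two agree when only node 1 is driven. For $n=0$ the conditions at $x=0$ and $x=\infty$ fix $\tilde\Phi=\Phi_0$, so that
\begin{equation}
 d\tilde S^{\rm(C)}=dt\,\frac{V_{1d}}T\left(\frac{V_1}R-\frac{\tilde C_1\dot V_1}{\sqrt{1+\alpha}}\right)\qquad(n=0)\, .
 \label{C0}
\end{equation}

The same virtual circuit also serves for sampled records and time-dependent currents. If the network starts in a steady state, a driving protocol changes only the mean voltages. Let $\vec v$ list $V_1$ at finitely many times, with mean $\vec v_F$ in the forward experiment and mean $\vec v_R\ne\vec v_F$ in the reversed experiment read backward. Let $\mat K$ and $\mat K_v$ be the true and virtual covariance matrices. The virtual log-ratio of the two distributions is $\vec a\cdot[\vec v-(\vec v_F+\vec v_R)/2]$, where $\vec a=\mat K_v^{-1}(\vec v_F-\vec v_R)$. Its slope is $\vec a^{\,T}\mat K_v\vec a/\vec a^{\,T}\mat K\vec a$. These quadratic forms are integrals of $\tilde\Phi$ and $\Phi$ against the same nonnegative weight. By Eq.~\ref{key}, the slope lies between $1$ and $(1+\alpha)^{1/(n+1)}$ for every protocol and every sampling.

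\section{Arbitrary reduced descriptions: worst-case approach}
\label{sec_lower}

We now show that no description of the form of Eq.~\ref{description} can guarantee less, whether or not it comes from a virtual circuit. The hardest networks spread their coupling evenly over many time scales. In suitable units, take a chain of $J+1$ cells with rates $\gamma_j=e^{-j}$, $j=0,\dots,J$, and resistances $R_0=1$ and $R_j=e^{Lj/J}-e^{L(j-1)/J}$ for $j\ge1$. The latter are $O(1/J)$, so Eq.~\ref{alpha} gives
\begin{equation}
 1+\alpha_J=\frac{e^L\sum_jR_j\gamma_j^2}{\big(\sum_jR_j\gamma_j\big)^2}\underset{J\to\infty}{\longrightarrow}e^L\, .
\end{equation}
By continuity in $L$, for large $J$ we can choose $L=\ln(1+\alpha)+o(1)$ such that $\alpha_J=\alpha$ exactly. At the frequency $\omega=e^{-\theta}$ the spectrum is
\begin{equation}
 \frac{\Phi}{2k_BT}=\sum_j\frac{R_j}{1+e^{2(j-\theta)}}=e^{L\theta/J}\,[1+o(1)]\, ,
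 \label{ramp}
\end{equation}
uniformly for $\sqrt J/2\le\theta\le J$. This follows because $1/[1+e^{2(j-\theta)}]$ differs from a unit step at $j=\theta$ by at most $e^{-2|j-\theta|}$.

For each $J$, take a description of order $n$ whose violation is within $1/J$ of the infimum. By Sec.~\ref{sec_C} these violations are bounded, so $\sigma(\tau)$ is bounded above and away from zero, uniformly in $\tau$ and $J$. The constants implied below depend only on $n$ and $\alpha$.

We first show that the slope at time $\tau$ depends only on frequencies near $1/\tau$. Since $\varphi_\tau\ge\tau/4$ for $\omega\le1/\tau$, Eq.~\ref{slope} implies
\begin{equation}
 \int_0^{\omega_0}\!d\omega\,F(\omega)=O(\omega_0)\qquad\text{for all }\omega_0>0\, .
 \label{average}
\end{equation}
We use $\varphi_\tau\le\tau/\pi$ below $1/(\Lambda\tau)$, and $\varphi_\tau\le4/(\pi\tau\omega^2)$ on successive octaves above $\Lambda/\tau$. For any $\Lambda\ge1$, Eq.~\ref{average} then gives
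\begin{equation}
 \frac1{\sigma(\tau)}=\int_{1/(\Lambda\tau)}^{\Lambda/\tau}\!d\omega\,F(\omega)\,\varphi_\tau(\omega)+O(1/\Lambda)\, .
 \label{local}
\end{equation}

Mark the point $\theta=-\ln|p|$ for each zero or pole $p\ne0$ of $H$. There are at most $2n+1$ marks. Call $\theta\in[\sqrt J,J-\sqrt J]$ {\it regular} if it is at least $\sqrt J$ away from every mark. For regular $\theta$, put $\tau=e^\theta$ and $\Lambda=e^{\sqrt J/2}$. Throughout the window of Eq.~\ref{local}, each factor $|i\omega-p|$ of $|H|$ equals $\omega$ if $|p|<1/\tau$, and $|p|$ otherwise, up to a factor $1+O(1/\Lambda)$. By Eq.~\ref{ramp}, $\Phi$ is constant there up to a factor $1+o(1)$. Hence
\begin{equation}
 F(\omega)=F(1/\tau)\,(\omega\tau)^{2q}\,[1+o(1)]\, ,
\end{equation}
where $q$ is the number of zeros minus the number of poles with $|p|<1/\tau$.

For large $J$ we must have $q=0$. Otherwise, apply Eq.~\ref{average} to the highest octave of the window if $q>0$, or to the lowest if $q<0$. This gives $F(1/\tau)=O(\Lambda^{-2|q|})$, so $F=O(1/\Lambda)$ on the narrower window defined by $\sqrt\Lambda$. Equation~\ref{local} for that window would make $1/\sigma(\tau)$ tend to zero, which is excluded. With $q=0$, Eq.~\ref{local} gives
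\begin{equation}
 1/\sigma(e^\theta)=F(e^{-\theta})\,[1+o(1)]
\end{equation}
uniformly over regular $\theta$.

The marks of the poles cut $[0,J]$ into at most $n+1$ intervals, one of which has length at least $J/(n+1)$. The nonregular points of $[0,J]$ have total length $O(\sqrt J)$. That interval therefore contains regular points $\theta_1<\theta_2$ with $\theta_2-\theta_1\ge J/(n+1)-O(\sqrt J)$. No pole is marked between them, and $q=0$ at both, so no zero is marked between them either. Thus $|H|$ takes the same value at the two frequencies, up to a factor $1+o(1)$, and Eq.~\ref{ramp} yields
\begin{equation}
 2\mathcal D\ge\ln\frac{\sigma(e^{\theta_1})}{\sigma(e^{\theta_2})}
 =\frac{L(\theta_2-\theta_1)}J+o(1)\ge\frac{\ln(1+\alpha)}{n+1}+o(1)\, .
\end{equation}
Letting $J\to\infty$ completes the proof of Eq.~\ref{main}.

For $n=0$ the worst case is already approached by the two-cell circuit. Set $C_2=0$ and $R_2=R_1/\alpha$ in Eq.~\ref{two_node}, let $C_1\to0$, and consider descriptions with bounded violation. The term $h_1\dot V_1$ adds at most $2h_1^2K(0)$ to the variance, and hence at most $\tilde RC_1/[\tau\sigma(0^+)]\to0$ to $1/\sigma(\tau)$. Meanwhile $\lambda_2\to0$ and $\lambda_1\to(1+\alpha)M_{22}$, so
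\begin{equation}
 \frac{\sigma(\infty)}{\sigma(\tau)}\longrightarrow\int_0^\infty\!d\omega\,\varphi_\tau(\omega)\,
 \frac{1+(1+\alpha)M_{22}^2\omega^2}{1+(1+\alpha)^2M_{22}^2\omega^2}
 \underset{\tau\to0}{\longrightarrow}\frac1{1+\alpha}\, .
\end{equation}
Thus Eq.~\ref{C0}, multiplied by $\sqrt{1+\alpha}$, is minimax among memoryless descriptions even within the family of Ref.~\cite{Chiang16a}.

Equation~\ref{main} concerns linear descriptions of linear networks at one temperature, and it is a worst-case statement, so a particular network may allow a smaller violation. Within this setting, $\mathcal D\le\epsilon$ can be guaranteed if and only if $n+1\ge\ln(1+\alpha)/(2\epsilon)$. By Eq.~\ref{AB}, the rescaled description (C) reduces the violation of (A) and (B) by a factor of at least $2(n+1)$ in every network. At $\alpha=1$, for example, their slopes are wrong by up to a factor of $2$, while three memory variables limit that factor to $2^{1/8}\approx1.09$, however many nodes are masked.

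\end{document}
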